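\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}{\int_{\mathbb{T}}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\begin{document}

\title[Constants in nonlinear Hausdorff-Young inequalities]
{Base-independent and sharp constants in Hausdorff-Young inequalities for the scattering transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 34L25; Secondary 42A38}

\begin{abstract}
Kova\v{c} proved Hausdorff-Young inequalities for the $d$-adic Cantor group model of the Dirac scattering transform with a constant independent of the exponent, and asked whether its dependence on $d$ can be removed. We show that it can. On the real line, where Suragan recently obtained the constant $1$, we prove that the optimal constant is that of Babenko and Beckner whenever the conjugate exponent is an even integer. For the other exponents we determine it up to a factor of $1.006$.
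\end{abstract}

\maketitle

\section{Introduction}

Given a compactly supported integrable $f\colon\R\to\mathbb{C}$ and $\xi\in\R$, let $G$ solve
\begin{equation}\label{ivp}
\partial_xG(x,\xi)=G(x,\xi)\begin{bmatrix}0&\overline{f(x)}e^{-2\pi ix\xi}\\ f(x)e^{2\pi ix\xi}&0\end{bmatrix},
\qquad G=\begin{bmatrix}a&\bar b\\ b&\bar a\end{bmatrix},
\end{equation}
starting from the identity matrix at $x=-\infty$. The solution stays in $\mathrm{SU}(1,1)$, that is, $|a|^2-|b|^2=1$. Its terminal value $G(\infty,\cdot)$ is the \emph{Dirac scattering transform}, or \emph{nonlinear Fourier transform}, of $f$. We call $(\ln|a|^2)^{1/2}$ the \emph{size} of a matrix in $\mathrm{SU}(1,1)$, and write $u_f(\xi)$ for the size of $G(\infty,\xi)$. Throughout the paper $1\le p\le2$ and $1/p+1/q=1$.

The nonlinear Plancherel identity reads $\|u_f\|_2=\|f\|_2$. For $p<2$ the inequality
\begin{equation}\label{hy}
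\|u_f\|_q\le C_p\|f\|_p
\end{equation}
is due to Christ and Kiselev \cite{CK1},\cite{CK2}, and Muscalu, Tao, and Thiele \cite{MTT} asked whether $C_p$ stays bounded as $p\to2$. Kova\v{c} \cite{K} showed that it does in the $d$-adic Cantor group model, with a bound depending on $d$. He closed his paper with the problem of removing that dependence, which he described as harder than the question on $\R$.

The question on $\R$ was recently settled by Suragan \cite{S}, who proved \eqref{hy} and its analogue on $\mathbb{Z}$ with $C_p=1$; see \cite{CR} for related inequalities on binary cubes. His proof relies on an exact orthogonality, which is lost on Cantor groups. Indeed, the constant $1$ is false there (see Section~\ref{closing}). On $\R$, linearization shows that $C_p$ is at least the constant of Babenko \cite{Ba} and Beckner \cite{Be},
$$\mathbf B_p:=p^{1/(2p)}q^{-1/(2q)}.$$
Kova\v{c}, Oliveira e Silva, and Rup\v{c}i\'{c} \cite{KOR} reached $\mathbf B_p$ for a class of sufficiently small potentials.

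\smallskip
Our main goal is to solve the problem from \cite{K}. Theorem~\ref{main} below gives the Cantor group inequality with \emph{one absolute constant for all $d$ and all $p$}. We also improve the Euclidean result, with no smallness assumption.

\begin{theorem}\label{euclid}
If $q$ is an even integer, then the best constant in \eqref{hy} is $\mathbf B_p$. For every $1<p<2$ the best constant is less than $1$ and lies in $[\mathbf B_p,\,1.006\,\mathbf B_p]$.
\end{theorem}

We do not prove that the best constant equals $\mathbf B_p$ for the remaining exponents.

\smallskip
The induction over scales and the general shape of our ``swapping function'' come from \cite{MTT} and \cite{K}. From \cite{S} we take the idea of embedding the disc in a Hilbert space, freezing the potential, and interpolating the resulting linear operator. The new work consists of estimates, uniform in $d$, for the error made when the circle is replaced by the $d$-th roots of unity. For Theorem~\ref{euclid} we show that tensor powers of the frozen operator obey a Plancherel inequality along all increasing curves. We then choose the curves by monotone transport, as in Barthe's proof \cite{Bar} of the sharp Young inequality.

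We write $X\lesssim Y$ if $X\le CY$ for an absolute constant $C$. Inner products are linear in the first variable.

\section{The induction over scales}

Let $d\ge2$. For $x=\sum x_nd^n$ and $\xi=\sum\xi_nd^n$ in $[0,\infty)$, written in base $d$, put
$$E_d(x,\xi):=e^{(2\pi i/d)\sum_nx_n\xi_{-1-n}}.$$
In this section $f$ is a compactly supported integrable function on $[0,\infty)$, and $E_d(x,\xi)$ replaces $e^{2\pi ix\xi}$ in \eqref{ivp}. The terminal matrix is $G(\xi)$ and its size is $u_f^{(d)}(\xi)$. For the potential $f\one_I$ we denote them by $G_I(\xi)$ and $u_I(\xi)$.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for all $d\ge2$, all $1\le p\le2$, and all $f$ as above,
$$\|u_f^{(d)}\|_{\mathrm L^q(0,\infty)}\le C\|f\|_{\mathrm L^p(0,\infty)}.$$
\end{theorem}

To describe the passage between two consecutive scales, take $g_0,\dots,g_{d-1}\in\mathrm{SU}(1,1)$, with first columns $(a_j,b_j)$ and sizes $u_j$. Form the product, ordered from left to right,
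\begin{equation}\label{product}
\begin{bmatrix}a(t)&\overline{b(t)}\\ b(t)&\overline{a(t)}\end{bmatrix}
:=\prod_{j=0}^{d-1}\begin{bmatrix}a_j&\overline{b_j}z^{-j}\\ b_jz^j&\overline{a_j}\end{bmatrix},
\qquad z=e^{2\pi it/d},\quad t\in\R,
\end{equation}
and let $u(t)$ be its size.

\begin{lemma}[from \cite{MTT}; see {\cite[Lemmas 2.2 and 2.3]{K}}]\label{tiles}
Let $I,\omega$ be $d$-adic intervals. If $|I||\omega|=1$, then $u_I$ is constant on $\omega$. If $|I||\omega|=d$, let $I_j$ and $\omega_k$, $0\le j,k<d$, be their $d$-adic children from left to right, and let $g_j$ be the value of $G_{I_j}$ at the left endpoint of $\omega$. Then $u_I=u(k)$ on $\omega_k$.
\end{lemma}

The next two sections prove the following swapping inequality.

\begin{proposition}\label{swap}
There are $\varepsilon>0$ and a function $\beta\colon[0,\infty)\to[0,\infty)$ with $\varepsilon x\le\beta(x)\le x$, such that for all $d\ge2$, all $2\le q\le3$, and all products \eqref{product},
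\begin{equation}\label{swapineq}
\Big(\frac1d\sum_{k=0}^{d-1}\beta(u(k))^q\Big)^{1/q}\le\Big(\sum_{j=0}^{d-1}\beta(u_j)^p\Big)^{1/p}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} assuming Proposition \ref{swap}]
First let $3/2\le p\le2$, and let $f$ be supported in $[0,d^N)$. We claim that
$$\|\beta(u_I)\|_{\mathrm L^q(0,d^N)}\le\|f\one_I\|_p$$
for each $d$-adic $I$ with $|I|\ge d^{-N}$. If $|I|=d^{-N}$, this follows from H\"older's inequality and the bound $u_I\le\|f\one_I\|_1$, which holds because the Picard series gives $|a|\le\cosh\|f\one_I\|_1$. For longer $I$, Lemma~\ref{tiles}, \eqref{swapineq}, and Minkowski's inequality give
$$\|\beta(u_I)\|_{q}^p\le\Big\|\sum_j\beta(u_{I_j})^p\Big\|_{q/p}\le\sum_j\|\beta(u_{I_j})\|_q^p,$$
with norms over $(0,d^N)$. The claim follows by induction. Taking $I=[0,d^N)$ and $N\to\infty$ gives the constant $1/\varepsilon$.

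For $1\le p\le3/2$ we use a version of the Christ-Kiselev argument. Normalize $\|f\|_p=1$. Repeatedly bisect an interval containing the support of $f$, so that each of the $2^n$ intervals of generation $n$ carries the mass $2^{-n}$ of $|f|^p$. Write $G_I=1+L_I+R_I$, where the linear term $L_I$ is off-diagonal and has operator norm $\ell_I=|\int_IfE_d(\cdot,\xi)|$. Put $x_I:=(\ln(1+\|R_I\|))^{1/2}$. If $I$ has children $J,K$, then $G_I=G_JG_K$ gives
$$1+\|R_I\|\le(1+\|R_J\|)(1+\|R_K\|)+\ell_J\ell_K+\ell_J\|R_K\|+\ell_K\|R_J\|.$$
Taking logarithms and using $1-e^{-x^2}\le x$, we get
$$x_I^2\le(x_J+\ell_K)^2+(x_K+\ell_J)^2.$$
So the $\ell^2$ norms $X_n$ of $(x_I)$ and $Y_n$ of $(\ell_I)$ over generation $n$ satisfy $X_{n-1}\le X_n+Y_n$. Also $X_n\to0$, since $x_I\lesssim\|f\one_I\|_1$ and $\max_I\|f\one_I\|_1\to0$. Hence $(\ln|a|)^{1/2}\le X_0\le\sum_{n\ge1}Y_n$. The linear Hausdorff-Young inequality, whose constant is $1$ for every $d$, gives $\|Y_n\|_q\le2^{n/2-n/p}\le2^{-n/6}$. Summing in $n$ finishes the proof.
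\end{proof}

\section{The sampling estimates}

Fix $2\le q\le3$ and a product \eqref{product} in which some $u_j$ is nonzero. Put
$$U:=u^2,\qquad r:=b/a,\qquad S:=\Big(\sum_ju_j^p\Big)^{1/p},$$
so that $|r|^2=1-e^{-U}$. We will compare two averages of a $d$-periodic function $g$:
$$\av g:=\frac1d\int_0^dg(t)\,dt,\qquad \E g:=\frac1d\sum_{k=0}^{d-1}g(k).$$
``Frequency $n$'' refers to $z^n$. Polynomials in $z$ are regarded as entire functions of $t$, with $z=0$ corresponding to $t=i\infty$.

\subsection*{The Hilbert space embedding}
We recall the construction from \cite{S} in the form we need. For $|\rho|<1$ let $\Phi(\rho):=(\rho^n/\sqrt n)_{n\ge1}\in\ell^2$, so that
$$\langle\Phi(\rho),\Phi(\rho')\rangle=-\log(1-\rho\overline{\rho'}).$$
The distance $|\Phi(\rho)-\Phi(\rho')|$ is invariant under automorphisms of the disc. If $G',G''\in\mathrm{SU}(1,1)$ have first columns $(a',a'r')$ and $(a'',a''r'')$, then $(G')^{-1}G''$ has first column
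\begin{equation}\label{quotient}
\big(\,\overline{a'}a''(1-\overline{r'}r''),\ \ a'a''(r''-r')\,\big),
\end{equation}
and hence size $|\Phi(r'')-\Phi(r')|$.

For an interval $I$ of indices, let $a_I,b_I,u_I,U_I$ now refer to the product \eqref{product} restricted to $j\in I$. By induction and Rouch\'e's theorem, $b_I$ has frequencies in $I$, while $a_I$ is a polynomial of degree less than $d$ with no zeros in $|z|\le1$ and with $a_I(i\infty)=\prod_{j\in I}a_j$. In particular $|a_I|\ge1$ for $\Ima t\ge0$. Put
$$\rho_j:=b_{[0,j]}/a_{[0,j]},\qquad\rho_{-1}:=0,\qquad V_j:=\Phi(\rho_j)-\Phi(\rho_{j-1}).$$
The $V_j$ have no negative frequencies, and $|\sum_{j\in I}V_j|=u_I$ pointwise. By \eqref{quotient} and the mean value property, $\av\langle\Phi(\rho_j),\Phi(\rho_l)\rangle=\sum_{n\le l}u_n^2$ for $l\le j$. Thus the $V_j$ are orthogonal, and
\begin{equation}\label{endpoints}
Y=\sum_j\lambda_jV_j\quad\Longrightarrow\quad|Y|\le\sum_j|\lambda_j|u_j,\quad\av|Y|^2=\sum_j|\lambda_j|^2u_j^2.
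\end{equation}
Interpolation gives Suragan's inequality
\begin{equation}\label{suragan}
\av u^q\le S^q.
\end{equation}

\subsection*{Rough estimates}
Let $\Po_\zeta g$ be the Poisson integral of $g$ at a point $\zeta$ of the upper half-plane, and let $\Po g(t):=\Po_{t+i}g$. By the inequalities of Harnack and Jensen,
\begin{equation}\label{harnack}
\E(\Po|g|)^s\lesssim\av|g|^s,\qquad1\le s\le2.
\end{equation}
Since $\ln|a(\zeta)|^2=\Po_\zeta U$, we also have
\begin{equation}\label{variance}
\Po_\zeta\big(|1/a-1/a(\zeta)|^2\big)\le1-|a(\zeta)|^{-2}\le\Po_\zeta U.
\end{equation}

\begin{lemma}\label{rough}
\textup{(a)} Suppose that $\Po U(t_0)\le1$, and let $P$ be a polynomial in $z$ of degree at most $d$. For complex $t$ with $|t-t_0|\le3$ we have $|P(t)|^2\lesssim\Po(|P/a|^2)(t_0)$. In particular,
$$|b(t)|^2+|a(t)-a(t_0+i)|^2\lesssim\Po U(t_0).$$

\textup{(b)} $U\lesssim\Po U$ pointwise, and $\E u^q\lesssim S^q$.

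\textup{(c)} $(\E u^q)^{2/q}\le S^2+2$.
\end{lemma}

\begin{proof}
Write $a=a(i\infty)\prod_l(1-\alpha_lz)$, with fewer than $d$ factors and $|\alpha_l|<1$. The inequality $s|1-\zeta|^2\le|1-s\zeta|^2$, valid for $|\zeta|\le1$ and $0<s<1$, gives
\begin{equation}\label{shift}
|a(t)|\le e^\pi|a(t+i)|,\qquad\Ima t\ge0.
\end{equation}

(a) Let $|t-t_0|\le4$ and $\Ima t>0$. By \eqref{shift} and Harnack's inequality $|a(t)|\lesssim1$, so
$$|P(t)|^2\lesssim\Po_t(|P/a|^2)\lesssim|\Ima t|^{-1}\Po(|P/a|^2)(t_0).$$
Applying this to $z^d\overline{P(\bar t)}$ gives the same final bound for $\Ima t<0$. Since $|\Ima t|^{-1/2}$ is locally integrable, the mean value property over unit discs proves the first claim. For the second, use $|r|^2\le U$ and \eqref{variance}.

(b) Where $\Po U\le1$, use $U\le|b|^2$ and (a). Elsewhere \eqref{shift} gives $U\le\Po U+2\pi$. Now apply \eqref{harnack} and \eqref{suragan}.

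(c) The kernel $\kappa=\sum_{|n|<d}(1-|n|/d)^2z^n$ is the Fej\'er kernel convolved with itself, so it is nonnegative. Let $c_n=2/d-n/d^2$ for $0\le n\le d$ and $c_n=1/n$ for $n\ge d$. This sequence is convex and decreases to $0$, so $c_0+2\Rea\sum_{n\ge1}c_n\zeta^n\ge0$ for $|\zeta|<1$. Therefore
$$U-\kappa*U=-2\Rea\sum_l\sum_{n\ge1}c_n(\alpha_lz)^n\le2.$$
Finally, $\E(\kappa*U)^{q/2}\le\E(\kappa*u^q)=\av u^q\le S^q$.
\end{proof}

Subproducts are products \eqref{product} in which some factors are the identity, so Lemma~\ref{rough} applies to them too. For an index $m$ we use the notation
\begin{equation}\label{split}
\begin{gathered}
\mu:=u_m,\qquad\sigma:=\Big(\sum_{j\ne m}u_j^p\Big)^{1/p},\qquad Y:=\sum_{j\ne m}V_j,\qquad y:=|Y|,\\
L:=[0,m-1],\qquad R:=[m+1,d-1],\qquad h:=u_L+u_R.
\end{gathered}
\end{equation}
Then
\begin{equation}\label{basic}
|u-y|\le\mu,\qquad y\le h,\qquad\E h^q\lesssim\sigma^q.
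\end{equation}
Moreover $U=\mu^2+X+y^2$, where $X:=2\Rea\langle V_m,Y\rangle$. The term $X$ is only of first order in $Y$, but its discrete average is bounded by a second order quantity.

\begin{lemma}\label{cross}
$\E X\lesssim\min\{1,\mu\}\,\sigma^2$.
\end{lemma}

\begin{proof}
We first show that if $P$ has frequencies in $[1,d-1]$ and $|P|=|b|$ on $\R$, then
\begin{equation}\label{mean}
|\E(P/a)|\lesssim\av U.
\end{equation}
We may assume $a(i\infty)>0$. Put $F(t)=P(t)/a(t)$ for $\Ima t>0$ and $F(t)=P(t)/\overline{a(\bar t)}$ for $\Ima t<0$. By the maximum principle $|F|\le|z|$ above the real axis and $|F|\le|z|^{d-1}$ below it. Let $\Gamma_k$ be the circle $|t-k|=1/2$. The upper halves of $\Gamma_0,\dots,\Gamma_{d-1}$ form a path across one period, and so do the lower halves. Moving these paths to $\pm i\infty$ shows that $F/(z^d-1)$ has integral zero over each. Thus
$$\E(P/a)=\frac1d\sum_{k=0}^{d-1}\oint_{\Gamma_k}\Big(\frac{P(t)}{a(k)}-F(t)\Big)\frac{dt}{e^{2\pi it}-1}.$$
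The $k$-th integral equals $P(k)/a(k)+O(1)$, which is $O(\Po U(k))$ if $\Po U(k)>1$. If $\Po U(k)\le1$, then Lemma~\ref{rough}(a) bounds it by a constant times
$$\Po U(k)^{1/2}\big(\Po U(k)^{1/2}+|1/a(k+i)-1|\big)\lesssim\Po\big(U+|1/a-1|^2\big)(k).$$
As $\av|1/a-1|^2\le2-2/a(i\infty)\le\av U$, we get \eqref{mean} from \eqref{harnack}.

Now put $F_L=z^m\overline{b_L}/a_L$ and $F_R=z^{-m}b_R/a_R$. Matrix multiplication gives
\begin{align*}
X&=(U_{[0,m]}-U_L-\mu^2)+(U_{[m,d-1]}-U_R-\mu^2)\\
&=\ln\big|1+(b_m/a_m)F_L\big|^2+\ln\big|1+(\overline{b_m}/a_m)F_R\big|^2.
\end{align*}
Use $\ln|1+\zeta|^2\le2\Rea\zeta+|\zeta|^2$ and $|b_m/a_m|\le\min\{1,\mu\}$. By \eqref{mean} and Lemma~\ref{rough}(b) we have $|\E F_L|+\E|F_L|^2\lesssim\sum_{j\in L}u_j^2\le\sigma^2$, and likewise for $R$.
\end{proof}

\subsection*{A weighted estimate}
Let $M$ be the Hardy-Littlewood maximal operator on $\R$. The sampling error will be measured by the weight
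$$w:=\min\{1,(M\Po U)^{1/2}\}.$$
It varies by a bounded factor on unit intervals, and $\min\{1,u\}\lesssim w$ by Lemma~\ref{rough}(b). Let $\Pi_-$ and $\Pi_0$ be the projections onto negative frequencies and onto frequencies in $[0,d-1]$. We use three classical results on $\R$.
\begin{itemize}
\item For any $g$ with $Mg$ finite, $M((Mg)^{1/2})\lesssim(Mg)^{1/2}$ \cite{CoR}. Hence $Mw\lesssim w$, and $w^{\pm1}$ are $A_2$ weights with absolutely bounded characteristics.
\item $M$ and the Hilbert transform $H$ are bounded on $\mathrm L^2$ of an $A_2$ weight, with bounds depending only on its characteristic \cite{M},\cite{HMW}.
\item If $w_1,w_2\in A_2$ and $\inf_c\int_I|g-c|\le\int_I(w_1/w_2)^{1/2}$ for all intervals $I$, then the commutator $[H,g]$ maps $\mathrm L^2(w_1)$ to $\mathrm L^2(w_2)$, with a bound depending only on the two characteristics. This is Bloom's theorem \cite{Bl}; see \cite{LOR} for explicit constants.
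\end{itemize}
These bounds also hold for periodic functions, with $\Pi_-$ in place of $H$. (For $\Pi_-$, multiply by $\chi(t/N)$, where $\chi$ is a Schwartz function with Fourier support in $[0,1]$. This commutes with $\Pi_-$ once $N>d$, and we let $N\to\infty$.) As $\Po|g|\lesssim Mg$, it follows that
\begin{equation}\label{wsample}
\E\big(w\,\Po|g|\big)\lesssim\av w|g|,\qquad\E\big(w^{-1}(\Po|g|)^2\big)\lesssim\av w^{-1}|g|^2.
\end{equation}

Write $a=|a|e^{i\vartheta}$ on $\R$, let $e_1=(1,0,\dots)$, and define two fields of unit vectors,
$$\nu_0:=e^{-i\vartheta}e_1,\qquad\nu_1:=e^{-i\vartheta}(1-|r|^2)\Phi'(r).$$
Summing a geometric series gives
\begin{equation}\label{mobius}
\langle\Phi(\rho),\nu_1\rangle=e^{i\vartheta}\Big(r+\frac{\rho-r}{1-\bar r\rho}\Big).
\end{equation}

\begin{lemma}\label{commutator}
Let $Z$ be a smooth periodic $\ell^2$-valued function with no negative frequencies, let $\nu\in\{\nu_0,\nu_1\}$, and put $Q=\Pi_-\langle Z,\nu\rangle$. Then
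$$\E\big(\one_{\{w<1\}}w^{-1}|Q|^2\big)\lesssim\av w|Z|^2.$$
\end{lemma}

\begin{proof}
We have $|\nu_1-\nu_0|=\sqrt2|r|\lesssim w$ and $|e^{-i\vartheta}-1/a|\le|r|$. So \eqref{variance} and Lemma~\ref{rough}(a), with Cauchy's estimate, give
\begin{gather}
\Po_\zeta\big(|\nu-e_1/a(\zeta)|^2\big)\lesssim\min\{1,\Po_\zeta U\},\label{osc}\\
|\nu'(t)|\lesssim w(t_0)\quad\text{if }w(t_0)<1\text{ and }|t-t_0|\le1.\label{lip}
\end{gather}
It follows that $\inf_c\int_I|e^{i\vartheta}-c|\lesssim\int_Iw$ for every interval $I$. Indeed, if $|I|\ge1$, use \eqref{osc} with $\zeta$ at height $2|I|$ above the center of $I$, where $\Po_\zeta U=\Po_{\zeta-i}\Po U\lesssim\inf_IM\Po U$. If $|I|<1$, then either $w=1$ on $I$ or \eqref{lip} applies.

Now $Q=[\Pi_-,e^{i\vartheta}]\langle Z,e_1\rangle+\Pi_-\langle Z,\nu-\nu_0\rangle$. Bloom's theorem with $w_1=w$, $w_2=w^{-1}$ and the boundedness of $\Pi_-$ on $\mathrm L^2(w^{-1})$ yield
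\begin{equation}\label{bloom}
\av w^{-1}|Q|^2\lesssim\av w|Z|^2.
\end{equation}

Fix $k$ with $w(k)<1$ and put $\psi=\langle Z,\nu-\nu(k)\rangle$. Then $Q=\Pi_-\psi$ and $\psi(k)=0$. The convolution kernel of $(1-\Po)\Pi_-$ on $\R$ is $\frac12\delta_0+\mathrm{p.v.}\,(2\pi is(1+is))^{-1}$, so
$$|Q(k)-\Po Q(k)|\lesssim\int_\R\frac{|Z(s)|\,|\nu(s)-\nu(k)|}{|s-k|(1+|s-k|)}\,ds\lesssim w(k)\,\Po(|Z|^2)(k)^{1/2}.$$
For $|s-k|\le1$ we used \eqref{lip}. For $|s-k|>1$ we used the Cauchy-Schwarz inequality and $\Po(|\nu-\nu(k)|^2)(k)\lesssim w(k)^2$, which follows from \eqref{osc} and \eqref{lip}. Now \eqref{wsample} and \eqref{bloom} complete the proof.
\end{proof}

\begin{lemma}\label{fine}
There is an absolute constant $K\ge2$ such that every $Z=\sum_j\lambda_jV_j$ satisfies
$$\E\big((1-Kw)_+|\langle Z,\nu_1\rangle|^q\big)+\frac1K\av w|Z|^q\le\Big(\sum_j|\lambda_j|^pu_j^p\Big)^{q/p}.$$
\end{lemma}

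\begin{proof}
The weights do not depend on $(\lambda_j)$. By the first bound in \eqref{endpoints} and the Riesz-Thorin theorem for Hilbert space valued functions, it suffices to treat $q=2$.

Put $\varphi=\langle Z,\nu_1\rangle$ and $P=\Pi_0\varphi$. By \eqref{quotient},
$$\frac{\rho_j-r}{1-\bar r\rho_j}=-e^{-2i\vartheta}\,\frac{b_{[j+1,d-1]}}{\overline{a_{[j+1,d-1]}}},$$
so \eqref{mobius} shows that $e^{i\vartheta}\varphi$ has no frequencies above $d-1$. Thus $Z^*:=z^{d-1}\overline{e^{i\vartheta}\varphi}\,e_1$ has no negative frequencies, $|Z^*|\le|Z|$, and
$$\varphi-P=\Pi_-\langle Z,\nu_1\rangle+z^{d-1}\,\overline{\Pi_-\langle Z^*,\nu_0\rangle}.$$
With $W:=\av w|Z|^2$, Lemma~\ref{commutator} gives
\begin{equation}\label{remainder}
\E\big(\one_{\{w<1\}}w^{-1}|\varphi-P|^2\big)\le CW.
\end{equation}

Any $Q$ with frequencies in $[0,d-1]$ is reproduced by convolution with a fixed Schwartz function, so $|Q|\lesssim\Po|Q|$. For $Q=\Pi_0(wP)$, \eqref{wsample} and the boundedness of $\Pi_0$ on $\mathrm L^2(w^{-1})$ give $\E(w^{-1}|Q|^2)\lesssim\av w|P|^2$. Since $\av w|P|^2=\av P\bar Q=\E(P\bar Q)$, we conclude that $\av w|P|^2\lesssim\E(w|P|^2)$. Next,
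$$D:=\av|Z-P\nu_1|^2=\av|Z|^2-\av|P|^2=\av|Z|^2-\E|P|^2.$$
Hence $W\le2D+2\av w|P|^2\lesssim D+\E(w|P|^2)$. In other words, for an absolute $c>0$,
\begin{equation}\label{gain}
\E\big((1-w)|P|^2\big)\le\av|Z|^2-cW.
\end{equation}

For $0<s<1$ we have $(1-s)|\varphi|^2\le(1-s/2)|P|^2+(2/s)|\varphi-P|^2$. Use this with $s=Kw$ where $Kw<1$. By \eqref{remainder} and \eqref{gain},
$$\E\big((1-Kw)_+|\varphi|^2\big)\le\av|Z|^2-(c-2C/K)W.$$
It remains to take $K\ge(2C+1)/c$.
\end{proof}

The second term in Lemma~\ref{fine} lets us eliminate the weight.

\begin{lemma}\label{sampled}
There is an absolute constant $A\ge2$ such that the function $\Omega(x):=x\max\{1-Ax,1/A\}$ satisfies
$$\E\,\Omega(u)^q\le S^q.$$
Moreover, in the notation \eqref{split}, if $\mu\le1$, then
$$\E\,\Omega(y)^q\le(1+A\mu)\sigma^q.$$
\end{lemma}

\begin{proof}
We prove both claims together. For the first we set $\mu=0$, $\sigma=S$, $Y=\Phi(r)$, and $y=h=u$, so that \eqref{basic} still holds. Put $\varphi=\langle Y,\nu_1\rangle$, and let $\perp$ denote the component orthogonal to $\nu_1$.

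For two points $\rho,\rho'$ of the disc, let $s,s'$ be their images under $\rho\mapsto(\rho-r)/(1-\bar r\rho)$. By \eqref{mobius} and invariance of the distance,
$$|(\Phi(\rho)-\Phi(\rho'))^\perp|=\Big(\sum_{n\ge2}\frac{|s^n-s'^n|^2}n\Big)^{1/2}\lesssim|\Phi(\rho)-\Phi(\rho')|\max\{|s|,|s'|\},$$
and $|s|\le|\Phi(\rho)-\Phi(r)|$. In the setting of the first claim this gives $|Y^\perp|\lesssim y^2$. In that of the second, the decompositions $Y=\sum_LV_j+\sum_RV_j$ and $Y=\Phi(r)-V_m$ give
$$|Y^\perp|\lesssim h(\mu+h)\qquad\text{and}\qquad|Y^\perp|\lesssim u^2+\mu(\mu+h).$$
Using the former when $h\le\mu$ and the latter otherwise, we always have $|Y^\perp|\lesssim y^2+\mu h$. Therefore
$$y^q-|\varphi|^q\lesssim y^q\min\{1,y^2\}+\mu^2h^q.$$

Let $v:=\min\{1,(M\Po(y^2))^{1/2}\}$ and $N:=(1-Kw)_+|\varphi|^q$. By \eqref{basic} we have $\min\{1,y\}\lesssim w+\mu\lesssim v+\mu$. So for an absolute $C_0$,
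\begin{equation}\label{pointwise}
y^q\le N+C_0\mu h^q+C_0vy^q.
\end{equation}
We claim that for every $A\ge2$, with $C$ independent of $A$,
\begin{equation}\label{pointwise2}
\Omega(y)^q\le N+C_0\mu h^q+\frac CA\Big(v^{q+1}+\big(\Po(y^2\one_{\{y>1\}})\big)^{q/2}\Big).
\end{equation}
If $C_0v\le\min\{Ay,1-1/A\}$, then $\Omega(y)^q\le(1-C_0v)y^q$ and \eqref{pointwise} suffices. If $C_0v>Ay$, the last term of \eqref{pointwise} is $O(v^{q+1}/A)$. In the remaining case $\Omega(y)=y/A$ and $v\gtrsim1$, while Lemma~\ref{rough}(b) gives $y^2\lesssim1+\Po(y^2\one_{\{y>1\}})$. This proves \eqref{pointwise2}.

Split $y^2$ at height $1$. Apply the $\mathrm L^{(q+1)/2}$ bound for $M$ to the lower part and the weak $\mathrm L^1$ bound to the upper part. Since $v\le1$, we get
$$\E v^{q+1}\lesssim\av v^{q+1}\lesssim\av\big(y^{q+1}\one_{\{y\le1\}}+y^2\one_{\{y>1\}}\big).$$
Together with \eqref{harnack}, this bounds the average $\E$ of the parenthesis in \eqref{pointwise2} by a constant times
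$$\av\min\{1,y\}y^q\lesssim\av wy^q+\mu\sigma^q,$$
where we used $\av y^q\le\sigma^q$, a consequence of \eqref{endpoints}. Thus
$$\E\,\Omega(y)^q\le\E N+\frac{C'}A\av wy^q+C'\mu\sigma^q.$$
Choose $A\ge C'K$ and apply Lemma~\ref{fine} to $Z=Y$.
\end{proof}

\section{The swapping function}

We now prove Proposition~\ref{swap}. Let $A$ be as in Lemma~\ref{sampled}, and let $C_1$ be the constant in \eqref{lastupper} below, which depends only on $A$. Set
\begin{gather*}
x_0:=1/(60A),\qquad c_0:=\min\{1/4,e^{-2C_1}\},\qquad\eta:=1-(1+c_0^2)^{-1/2},\\
\Lambda:=\max\{60A,\,2A/\eta,\,3C_1\}.
\end{gather*}
Write $\theta_s(x):=x/(1+sx)$, so that $\theta_s\circ\theta_{s'}=\theta_{s+s'}$. Finally, take $\delta>0$ sufficiently small in terms of $A$ and $\Lambda$, and define
$$\varepsilon:=\frac{\theta_\Lambda(\delta)}{\sqrt{2+\delta^2}},\qquad
\beta(x):=\begin{cases}\theta_\Lambda(x),&x\le\delta,\\ \varepsilon\sqrt{2+x^2},&x>\delta.\end{cases}$$
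Then $\varepsilon\le\delta$ and $\varepsilon x\le\beta(x)\le x$. The function $\theta_\Lambda(x)/\sqrt{2+x^2}$ first increases and then decreases, so for small $\delta$ we have
\begin{align}
\beta(x)&\le\varepsilon\sqrt{2+x^2}&&\text{for all }x,\label{b1}\\
\beta(x)&\le\theta_\Lambda(x)&&\text{for }x\le x_0,\label{b2}\\
\beta(x)&\le x/(6A)&&\text{for }x\ge x_0,\label{b3}\\
\beta(x)^2&\ge(\tfrac12+\varepsilon^2)x^2&&\text{for }x\le\delta.\label{b4}
\end{align}

Choose $m$ so that $u_m$ is maximal, and use the notation \eqref{split}. We may assume $\mu>0$. Denote the right hand side of \eqref{swapineq} by $\Sigma$. There are four cases.

\medskip
\noindent\emph{Case 1.} Either $u_j>\delta$ for some $j\ne m$, or $\sigma\ge3\varepsilon$.

\smallskip
By \eqref{b4} we have $\beta(u_j)^2\ge\varepsilon^2u_j^2+\tau_j$, where $\tau_j=2\varepsilon^2$ if $u_j>\delta$ and $\tau_j=u_j^2/2$ otherwise. The hypothesis gives $\|\tau\|_{\ell^{p/2}}\ge4\varepsilon^2$. By \eqref{b1}, Lemma~\ref{rough}(c), and the reverse Minkowski inequality in $\ell^{p/2}$,
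$$(\E\beta(u)^q)^{2/q}\le\varepsilon^2(S^2+4)\le\Sigma^2.$$

In the remaining cases $u_j\le\delta$ for all $j\ne m$, and $\sigma<3\varepsilon$.

\medskip
\noindent\emph{Case 2.} $\mu>\delta$.

\smallskip
Taylor's formula gives
$$u^q=|V_m+Y|^q\le\mu^q+\tfrac q2\mu^{q-2}X+C(\mu^{q-2}y^2+y^q).$$
From Lemma~\ref{cross}, \eqref{basic}, and $\sigma\le3\mu$ we get $(\E u^q)^{2/q}\le\mu^2+C'\sigma^2$ with $C'$ absolute. For small $\delta$, \eqref{b1} and \eqref{b4} now yield
$$(\E\beta(u)^q)^{2/q}\le\beta(\mu)^2+C'\varepsilon^2\sigma^2\le\beta(\mu)^2+\sigma^2/2\le\Sigma^2.$$

\medskip
\noindent\emph{Case 3.} $\mu\le\delta$ and $\sigma\ge c_0\mu$.

\smallskip
Here $\mu\le(1-\eta)S$ and $S\le4\delta$. Put $\Lambda'=(1-\eta)\Lambda$. The function $\Psi(s):=\theta_{\Lambda'}(s^{1/q})^q$ is increasing and concave, because $\Psi'(s)=(1+\Lambda's^{1/q})^{-q-1}$. For small $\delta$ its tangent line $\ell$ at $S^q$ satisfies $\ell(s)\ge\max\{\Psi(s),s/2\}$.

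For $x\le x_0$ we have $\theta_{\eta\Lambda}(x)\le x(1-Ax)\le\Omega(x)$, so $\beta(x)^q\le\Psi(\Omega(x)^q)$ by \eqref{b2}. For $x\ge x_0$ we have $\beta(x)^q\le\Omega(x)^q/2$ by \eqref{b3}. Hence Lemma~\ref{sampled} gives
$$\E\beta(u)^q\le\E\,\ell(\Omega(u)^q)\le\ell(S^q)=\Big(\frac S{1+\Lambda'S}\Big)^q\le\Big(\frac S{1+\Lambda\mu}\Big)^q\le\Sigma^q.$$

\medskip
\noindent\emph{Case 4.} $\mu\le\delta$ and $\sigma<c_0\mu$.

\smallskip
Put $\lambda:=\Lambda\mu\le1$, $\alpha:=1/(1+\lambda)$, $\Xi:=\alpha X/\mu^2$, and $\tau:=\Omega(y)/\mu$. Note that $|\Xi|\le2y/\mu\le2A\tau$.

\begin{lemma}\label{aux}
With a constant $C$ depending only on $A$, we have pointwise
\begin{align}
(\beta(u)/\beta(\mu))^2&\le1+\Xi+\tau^2,\label{aux1}\\
(1+\Xi+\tau^2)^{q/2}&\le1+\tfrac q2\,\Xi+(1+C(q-2))\max\{\tau^2,\tau^q\}.\label{aux2}
\end{align}
\end{lemma}

Let us first finish Case 4. Put $s:=(1+A\mu)\sigma/\mu\le1/2$. We may assume $s>0$, since otherwise $u\equiv\mu$. By Lemma~\ref{sampled}, $\E\tau^q\le s^q$. Young's inequality and $(2/q)s^{2-q}\ge1$ give
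$$\max\{\tau^2,\tau^q\}\le(1-2/q)s^2+(2/q)s^{2-q}\tau^q,$$
so $\E\max\{\tau^2,\tau^q\}\le s^2$. Lemmas~\ref{cross} and~\ref{aux} now imply
\begin{equation}\label{lastupper}
\E(\beta(u)/\beta(\mu))^q\le1+\big(1+C_1(q-2)+C_1\mu\big)(\sigma/\mu)^2,
\end{equation}
with $C_1$ depending only on $A$. On the other hand, for $j\ne m$,
$$\frac{\beta(u_j)}{\beta(\mu)}\ge\frac{u_j}\mu\cdot\frac{1+\lambda}{1+\lambda/2}\ge\frac{u_j}\mu\Big(1+\frac\lambda3\Big).$$
Since $2-p\ge(q-2)/2$, it follows that
\begin{align*}
(\Sigma/\beta(\mu))^q&\ge1+(1+\lambda/3)(\sigma/\mu)^p\\
&\ge1+\Big(1+\frac{q-2}2\ln\frac1{c_0}+\frac{\Lambda\mu}3\Big)(\sigma/\mu)^2.
\end{align*}
By the choice of $c_0$ and $\Lambda$, this is at least the right hand side of \eqref{lastupper}.

\begin{proof}[Proof of Lemma \ref{aux}]
If $u\ge x_0$, then $y\ge u/2\ge4A^2\mu$ for small $\delta$, and \eqref{aux1} follows from \eqref{b3}:
$$(1+\lambda)^2\beta(u)^2\le\frac{u^2}{9A^2}\le\frac{y^2}{2A^2}\le\Omega(y)^2-2\mu y.$$
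Let $u\le x_0$, and put $x=u/\mu$ and $\tilde y=y/\mu$. Then $\Xi=\alpha(x^2-1-\tilde y^2)$ and $\tau^2\ge\tilde y^2-2A\mu\tilde y^3$. By \eqref{b2} it suffices to show that
$$\Gamma+(1-\alpha)\tilde y^2\ge2A\mu\tilde y^3,\qquad\Gamma:=1+\alpha(x^2-1)-\frac{(1+\lambda)^2x^2}{(1+\lambda x)^2}.$$
The last fraction is concave in $x^2$, with tangent $1+\alpha(x^2-1)$ at $x^2=1$, so $\Gamma\ge0$. If $\tilde y\le4$, we conclude using $1-\alpha\ge\lambda/2\ge8A\mu$. If $\tilde y>4$, then $x>3$ and $\tilde y\le4x/3$. Since $(1+\lambda)^3\le(1+2\lambda)^2$,
$$\Gamma\ge\alpha x^2\Big(1-\frac{1+2\lambda}{1+\lambda x}\Big)\ge\frac{x^2\Lambda u}{6(1+\Lambda u)}\ge5Aux^2\ge2A\mu\tilde y^3.$$
This proves \eqref{aux1}, and in particular $\Delta:=\Xi+\tau^2\ge-1$.

If $\tau\le1$, then \eqref{aux2} follows from Bernoulli's inequality in the form
$$(1+\Delta)^{q/2}\le1+\tfrac q2\Delta+(\tfrac q2-1)\Delta^2.$$
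If $\tau>1$, put $N=(\sqrt{2A+2}\,\tau)^{q-2}$. Then
$$(1+\Delta)^{q/2}\le N(1+\Delta)=1+\tfrac q2\,\Xi+N\tau^2+(N-1)(1+\Xi)-(\tfrac q2-1)\Xi.$$
Here $N\le(1+C(q-2))\tau^{q-2}$ and $0\le N-1\le C(q-2)\tau$, which gives \eqref{aux2}.
\end{proof}

This proves Proposition~\ref{swap}, and with it Theorem~\ref{main}.

\section{The sharp constant on the real line}

We return to \eqref{ivp}. The quotient $r=b/a$ satisfies $\partial_xr=fe^{2\pi ix\xi}a^{-2}$. For $g\in\mathrm L^1(\R)$ define
$$T_fg(\xi):=\int_\R g(x)v_f(x,\xi)\,dx,\qquad v_f(x,\xi):=\frac{e^{2\pi ix\xi}}{a(x,\xi)^2}\,\Phi'(r(x,\xi)).$$
Then $T_ff=\Phi(r(\infty,\cdot))$, so $|T_ff|=u_f$. For $x'\le x$, \eqref{quotient} gives
\begin{equation}\label{kernel}
\langle v_f(x,\xi),v_f(x',\xi)\rangle=e^{2\pi i(x-x')\xi}\,a_{[x',x]}(\xi)^{-2},
\end{equation}
where $a_{[x',x]}$ belongs to the potential $f\one_{[x',x]}$. In particular $|v_f|=1$.

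The function $a_{[x',x]}$ is entire, and its modulus is at least $1$ for $\Ima\xi\ge0$. Indeed, $a$ and the analytic continuation $c$ of $\bar be^{2\pi ix\xi}$ solve $\partial_xa=fc$ and $\partial_xc=\bar fa+2\pi i\xi c$, so that $\partial_x(|a|^2-|c|^2)=4\pi|c|^2\Ima\xi$. Hence \eqref{kernel} extends analytically to the upper half-plane, with modulus at most $e^{-2\pi(x-x')\Ima\xi}$.

Fix compactly supported integrable $f_1,\dots,f_k$.

\begin{lemma}\label{curve}
Let $x_1,\dots,x_k\in C^1(\R)$ have positive derivatives, and let $h\in C_c(\R)$. Then
$$\int_\R\Big|\int_\R h(t)\bigotimes_{j=1}^kv_{f_j}(x_j(t),\xi)\,dt\Big|^2d\xi\le\int_\R\frac{|h(t)|^2}{x_1'(t)+\dots+x_k'(t)}\,dt.$$
\end{lemma}

\begin{proof}
After a change of variables we may assume $\sum_jx_j(t)=t$. Denote the inner integral on the left by $Z(\xi)$. For $t'\le t$, the inner product of the tensors at $t$ and $t'$ is a product of kernels \eqref{kernel}. It is therefore analytic in the upper half-plane and bounded by $e^{-2\pi(t-t')\Ima\xi}$. The Poisson formula at $iN$ gives
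$$\int_\R\frac{N^2|Z(\xi)|^2}{N^2+\xi^2}\,d\xi\le\iint|h(t)||h(t')|\,\pi Ne^{-2\pi N|t-t'|}\,dt\,dt'\le\|h\|_2^2.$$
Let $N\to\infty$.
\end{proof}

\begin{proposition}\label{young}
Let $2\le q_j<\infty$ satisfy $\sum_{j=1}^k1/q_j=1/2$, and let $p_j$ be the conjugate exponents. For $g_j\in\mathrm L^1\cap\mathrm L^{p_j}$,
$$\Big\|\prod_{j=1}^k|T_{f_j}g_j|\Big\|_2\le\prod_{j=1}^k\mathbf B_{p_j}\|g_j\|_{p_j}.$$
\end{proposition}

\begin{proof}
By approximation and homogeneity, it suffices to bound the left hand side by $\prod_j\mathbf B_{p_j}$ when $g_j\in C_c(\R)$ and $|g_j|\le\phi_j$, where $\phi_j$ is continuous, strictly positive, and $\|\phi_j\|_{p_j}=1$. Let $\chi_j$ be the increasing $C^1$ diffeomorphism of $\R$ with
$$\phi_j(\chi_j(s))^{p_j}\chi_j'(s)=\sqrt{p_j}\,e^{-\pi p_js^2}.$$
Then $h_j:=(g_j\circ\chi_j)\chi_j'$ satisfies
$$|h_j(s)|\le p_j^{1/(2p_j)}e^{-\pi s^2}\chi_j'(s)^{1/q_j}.$$
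Put $\theta_j=2/q_j$, so that $e:=(\sqrt{\theta_j})_j$ is a unit vector in $\R^k$. Write points of $\R^k$ as $s=y+te$ with $y\in e^\perp$. Then
$$\bigotimes_jT_{f_j}g_j=\int_{e^\perp}Z_y\,dy,\qquad Z_y(\xi):=\int_\R\prod_jh_j(s_j)\bigotimes_jv_{f_j}(\chi_j(s_j),\xi)\,dt.$$
By the weighted arithmetic-geometric mean inequality,
$$\frac d{dt}\sum_j\chi_j(s_j)=\sum_j\theta_j\frac{\chi_j'(s_j)}{\sqrt{\theta_j}}\ge\prod_j\theta_j^{-\theta_j/2}\chi_j'(s_j)^{2/q_j}.$$
The derivatives $\chi_j'$ therefore cancel when we apply Lemma~\ref{curve}, and we obtain
$$\|Z_y\|_2\le2^{-1/4}e^{-\pi|y|^2}\prod_jp_j^{1/(2p_j)}\theta_j^{\theta_j/4}=e^{-\pi|y|^2}\prod_j\mathbf B_{p_j}.$$
Minkowski's inequality in $y$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{euclid}]
If $q=2k$, then Proposition~\ref{young} with $k$ equal factors gives $\|T_fg\|_q\le\mathbf B_p\|g\|_p$, and we take $g=f$. Conversely, $u_{sf}/s\to|\int f(x)e^{2\pi ix\xi}dx|$ pointwise as $s\to0+$. By Fatou's lemma, applied to truncated Gaussians, no constant below $\mathbf B_p$ is admissible for any $p$.

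For other $q$, interpolate the linear operator $T_f$ between consecutive even exponents. As a function of $\theta=1/q$,
$$\ln\mathbf B_p=\tfrac12\big(\theta\ln\theta-(1-\theta)\ln(1-\theta)\big)=:\psi(\theta),\qquad\psi''(\theta)=\frac{1/2-\theta}{\theta(1-\theta)}.$$
The logarithm of the resulting constant is the piecewise linear interpolant of $\psi$ at the points $1/(2k)$, which is negative on $(0,1/2)$. On $[1/4,1/2]$ we have $\psi''\le\frac{16}3(\frac12-\theta)$, so the interpolant exceeds $\psi$ by at most $1/(108\sqrt3)$. On $[1/(2k+2),1/(2k)]$ with $k\ge2$ we have $\psi''\le k+1$, so the excess is at most $1/(32k^2(k+1))\le1/384$. Both bounds are less than $\ln1.006$.
\end{proof}

\section{A closing remark}\label{closing}

The constant in Theorem~\ref{main} cannot be $1$. Take $d=2$ and $f=s\one_{[0,1)}+is\one_{[1,2)}$ with small $s>0$. For $\xi\in[0,1)$ one finds $a(\xi)=\cosh^2s\pm i\sinh^2s$, and so
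$$\|u_f^{(2)}\|_2^2\ge\ln(\cosh^4s+\sinh^4s)=2s^2+\tfrac23s^4+O(s^6)>\|f\|_2^2.$$
Thus the sampling errors of Section 3 do occur, and \eqref{swapineq} fails for $\beta(x)=x$. We have not tried to optimize the constant in Theorem~\ref{main}. On the real line we expect $\mathbf B_p$ to be optimal for all $p$, but our argument takes $q/2$ tensor factors and so gives this only for even $q$.

\end{document}
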